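# The T=0 random-field Ising model on a Bethe lattice with arbitrary coordination number: metastable states, jumps and gaps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the one-spin-flip stable states of the Gaussian random-field Ising model on random regular graphs, at fixed connectivity $z$ and without replicas. We prove that whenever the saturation hysteresis loop is smooth, these states are exponentially numerous at every magnetization inside it. Their complexity vanishes as $(d/4)\ln(1/d)$ at a distance $d$ from either branch. Contrary to the scenario proposed so far, a jump in the loop does not require a gap in the magnetization of the states: for every $z\ge4$ there is a range of disorder in which the loop jumps and is nevertheless filled at all fields. We prove that a gap does open at low disorder for every $z\ge 4$ and, for large $z$, at any disorder below the mean-field critical value. Finally, we obtain the $1/z$ term of the complexity at strong disorder as a convergent sum over trees, and show that the replica expression for it is incomplete.

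## 1. Introduction

A cold disordered magnet does not equilibrate when the applied field is swept. It moves by avalanches from one local energy minimum to another, and its magnetization traces a reproducible hysteresis loop. The loop is defined by a dynamical rule whereas the minima are static objects, and one would like to know how much of the former can be read from the latter.

The zero-temperature random-field Ising model (RFIM) [2] is the standard setting for this problem. Its dynamics preserves the partial order of the configurations, so no metastable state lies outside the saturation loop [3]. Let $\mathcal N(m,H)$ be the number of metastable states with magnetization $m$ in the field $H$. Is $\mathcal N$ exponentially large everywhere inside a smooth loop? And when the loop has a jump, is this because some interval of magnetizations contains no state?

The first question was answered positively for $z=2$ by a replica calculation [3]. A gap was proposed in the same work as the origin of the jump, and simulations for $z=4$ and on the cubic lattice supported both answers [4]. Rosinberg, Tarjus and Pérez-Reche [1] then computed the quenched complexity on the Bethe lattice to order $1/z$, again with replicas. They concluded that a smooth loop is the envelope of the metastable states and that a jump is due to a gap. Later studies concern soft spins, in mean field [5] and approximately in three dimensions [6], and the cavity treatment of the related coordination games [7]. Rigorous work has dealt with the avalanches [8] rather than with the number of states. To our knowledge, neither question has been settled for any finite $z\ge3$.

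Here we show that on the Bethe lattice the first answer is yes for every $z$, and the second is no in general. The proof combines two ingredients. Reversal curves, whose equations are due to Shukla [10], provide an ordered family of states that crosses the loop. Isolated bistable clusters then generate exponentially many states around each member of the family, and can bridge small discontinuities in it.

Section 2 sets up the model. Section 3 treats the neighbourhood of the loop, section 4 the reversal states, and section 5 the complexity at order $1/z$. The results are assembled in section 6, and section 7 lists what remains open. Two calculations are placed in appendices.

## 2. General formalism

The Hamiltonian is
$$\mathcal H=-J\sum_{\langle i,j\rangle}s_is_j-\sum_i(h_i+H)s_i ,\qquad J>0,$$
on a uniformly random $z$-regular graph with $N$ sites, $z\ge2$. The $h_i$ are independent centred Gaussian variables with standard deviation $\Delta$ and density $\mathcal P$. The abbreviation w.h.p. means with probability tending to one as $N\to\infty$, all other parameters being fixed.

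Put $x_i=(1+s_i)/2$. Let $|x|$ be the number of up spins and $n_i(x)$ the number of up neighbours of $i$. The threshold $\theta_i(H)$ is the least integer $k$ such that $J(2k-z)+H+h_i>0$. Almost surely, $x$ is metastable if and only if $Tx=x$, where
$$(Tx)_i=\mathbf 1[n_i(x)\ge\theta_i].\tag{1}$$
Note that $\theta_i(H+2J)=\theta_i(H)-1$. With $\Phi$ the standard normal distribution function, we write
$$p_k(H)=\mathrm P(\theta_i\le k)=\Phi\Big(\frac{H+J(2k-z)}{\Delta}\Big),\qquad q_k=p_k-p_{k-1}>0 .\tag{2}$$

The map $T$ is monotone. Iterating it from the two saturated configurations gives the smallest and largest metastable states $x^-(H)$ and $x^+(H)$, which are the states on the ascending and descending branches. Moreover $Tx\le x$ implies $x^-\le x$, and $Tx\ge x$ implies $x\le x^+$. We denote the two magnetizations by $m_\pm^N(H)$.

We say that the loop is **filled** at $(\Delta,H)$ if for every $d>0$ there is $c>0$ such that, w.h.p., $\mathcal N(m,H)\ge e^{cN}$ for all $m\in\{-1,-1+2/N,\dots,1\}$ with $m^N_-+d\le m\le m^N_+-d$. We say that there is a **gap** if, w.h.p., a fixed interval of positive length lies between $m^N_-$ and $m^N_+$ and contains the magnetization of no metastable state. Since $\mathcal N\le2^N$, bounds that hold w.h.p. carry over to the quenched average of $N^{-1}\ln\max(1,\mathcal N)$.

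The loop is described by binary messages on the directed edges,
$$a_{i\to j}=\mathbf 1\Big[\sum_{k\in\partial i\setminus j}a_{k\to i}\ge\theta_i\Big].\tag{3}$$
Let $a^r$ be the $r$-th iterate of (3) starting from $0$. Let $b^r$ be the $r$-th iterate starting from $1$, with $\theta_i$ replaced by $\theta_i-1$. By induction on $r$, every metastable state obeys
$$a^r_{i\to j}\le x_i\le b^r_{i\to j}.\tag{4}$$

All but $o(N)$ sites have a tree as their neighbourhood of any fixed radius. Given the graph, the site average of a bounded local function of the fields has variance $O(1/N)$. Such averages therefore converge in probability to their expectations on the infinite tree.

On the tree the messages entering a site are independent. With $B^n_k(U)=\binom nkU^k(1-U)^{n-k}$, the means of $a^r$ and $b^r$ evolve under $F_H$ and $F_{H+2J}$ respectively, where
$$F_H(U)=\sum_kB^{z-1}_k(U)\,p_k(H).\tag{5}$$
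Let $U_-(H)$ and $U_+(H)$ be the smallest and largest fixed points of $F_H$. The branches found by Dhar, Shukla and Sethna [9] are
$$\frac{1+m_-(H)}2=\sum_kB^z_k\big(U_-(H)\big)p_k(H),\qquad \frac{1+m_+(H)}2=\sum_kB^z_k\big(U_+(H+2J)\big)p_k(H).\tag{6}$$
Inserting (4) in (1) gives, w.h.p.,
$$m_-(H)-o(1)\le m^N_-\le m^N_+\le m_+(H)+o(1).\tag{7}$$
In addition, $m^N_-\to m_-(H)$ wherever $U_-$ is continuous (Appendix A). The descending branch follows by spin reversal.

Each $U\in(0,1)$ is a fixed point for exactly one field $H^*(U)$, which goes continuously from $-\infty$ to $+\infty$. It is nowhere locally constant, because $F_H(U)-U$ is a nonzero polynomial. If $H^*$ is increasing, the fixed point is always unique and the loop is smooth. Otherwise $U_-$ skips some values and the loop has a jump. The set $\mathcal J$ of disorders with a jump is thus open. It is also bounded, since
$$F_H'(U)=(z-1)\sum_kB^{z-2}_k(U)\,q_{k+1}(H)\le\frac{2J(z-1)}{\Delta\sqrt{2\pi}} .\tag{8}$$

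For $z\le3$, $F_H$ has degree at most two, with $F_H(0)>0$ and $F_H(1)<1$, so $\mathcal J$ is empty. For $z\ge4$, one has $F_J(\frac12)=\frac12$ and $F'_J(\frac12)\to(z-1)\max_kB_k^{z-2}(\frac12)>1$ as $\Delta\to0$, so $\mathcal J$ contains all small $\Delta$. We then put $\Delta_c(z)=\sup\mathcal J$. The loop is smooth for $\Delta\ge\Delta_c(z)$.

## 3. Complexity near the hysteresis loop

This section holds on any sequence of $z$-regular graphs, including periodic hypercubic lattices. It uses the familiar device of counting independent two-level units.

A spin with $\theta_i>z$ is down in every metastable state. Call *free cluster* a connected component of $\{i:\theta_i\le z\}$ that has at least two sites and on which $\theta_i=1$. In a metastable state such a cluster is entirely up or entirely down. Reversing it gives another metastable state, because all the surrounding spins are frozen. In particular it is down in $x^-$ and up in $x^+$.

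The expected number of free dimers is at least $2\kappa N$, where
$$\kappa=\frac z4\,q_1^2\,(1-p_z)^{2z-2}>0 .\tag{9}$$
Free trimers also have a positive density, and both numbers have variance $O(N)$. Hence we can w.h.p. select $K=\lceil\kappa N\rceil$ free dimers and one free trimer. For a metastable state $y$, let $y^\circ$ be the state obtained by turning the selected clusters down.

Fix $0<d\le\kappa$ and an integer $k$ with $dN/2\le k\le 2K+3-dN/2$. Write $k=2j+3\epsilon$ with $\epsilon\in\{0,1\}$. Both $j$ and $K-j$ are at least $dN/4-3/2$. Turning up $j$ dimers, and the trimer if $\epsilon=1$, shows that the number of metastable states with exactly $|y^\circ|+k$ up spins is at least
$$\binom Kj\ge e^{N[\sigma(d)-o(1)]},\qquad \sigma(d)=\frac d4\ln\frac{4\kappa}d>0 .\tag{10}$$

This applies to $y=x^\pm$, and there it has a matching upper bound. Suppose that a metastable state differs from $x^-$, or from $x^+$, on a set of $k$ sites. No site of this set is isolated in it, since a site whose neighbours are unchanged is itself unchanged. The set therefore has at most $k/2$ components. It is determined by one root per component and by $zk$ bits, which record for each site discovered which of its neighbours belong to the set. There are thus at most $(2eN/k)^{k/2}2^{zk}$ such states.

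Taking $k=dN/2+O(1)$, we find that at a distance $d\le\kappa$ from either branch, w.h.p.,
$$\frac d4\ln\frac{4\kappa}{d}-o(1)\;\le\;\frac1N\ln\mathcal N\;\le\;\frac d4\ln\frac{4^{z+1}e}{d}+o(1).\tag{11}$$

The same clusters allow us to interpolate between states.

**Chain criterion.** *Let $x^-=y_0\le y_1\le\dots\le y_L$ be metastable states whose successive magnetizations differ by at most $2\kappa$, and let $0<d\le\kappa$. Then the lower bound (10) holds at every admissible magnetization between those of $y_0$ and $y_L$ that is at a distance at least $d$ from both.*

To prove it, let $\ell$ be the required number of up spins. We have $y_0^\circ=y_0$ and $|y_L^\circ|\ge|y_L|-2K-3$. Because the chain is ordered, we also have $|y^\circ_{l+1}|-|y_l^\circ|\le\kappa N$. Take the last $l$ such that $k=\ell-|y_l^\circ|\ge dN/2$. If $l=L$, then $k\le 2K+3-dN/2$. If $l<L$, then $k<dN/2+\kappa N\le2K-dN/2$. In both cases (10) applies.

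## 4. Reversal states at finite connectivity

Fix $H$ and take $H\le H'\le H+2J$. Write $\theta_i=\theta_i(H)$ and $\theta_i'=\theta_i(H')$, so that $\theta_i-1\le\theta'_i\le\theta_i$. Raising the field to $H'$ and lowering it back to $H$ produces the state
$$y(H')=\lim_{r\to\infty}T^r x^-(H'),$$
where $T$ is taken at the field $H$. This state is metastable at $H$, increases with $H'$, and equals $x^-(H)$ for $H'=H$.

Shukla [10] derived its magnetization on the tree; Eqs. (13) and (14) below are his Eqs. (7)–(9) in other variables. We need to prove that they hold on the finite graph and that their solution is continuous.

Introduce a second message $c$, and put $\alpha_i=\sum_{k\in\partial i}a_{k\to i}$ and $\gamma_i=\sum_{k\in\partial i}c_{k\to i}$. Consider the monotone system
$$\begin{aligned}a_{i\to j}&=\mathbf 1[\alpha_i-a_{j\to i}\ge\theta_i'],\\ c_{i\to j}&=\mathbf 1[\alpha_i-a_{j\to i}+1\ge\theta_i']\;\mathbf 1[\gamma_i-c_{j\to i}+1\ge\theta_i].\end{aligned}\tag{12}$$
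Its iteration preserves the inequality $a\le c$.

On the tree, let $U\le V$ be the means of $a$ and $c$. The first factor in $c_{i\to j}$ equals one with probability $F_{H'+2J}(U)$. The second factor then vanishes only if both incoming sums equal some $k$ while $\theta'_i=k+1$ and $\theta_i=k+2$. One iteration therefore maps $(U,V)$ to $(F_{H'}(U),\Gamma(U,V))$, where
$$\Gamma(U,V)=F_{H'+2J}(U)-\sum_{k=0}^{z-1}\binom{z-1}kU^k(1-V)^{z-1-k}\,[p_{k+1}(H')-p_{k+1}(H)].\tag{13}$$
In the same way, the variable $\hat y_i=\mathbf 1[\alpha_i\ge\theta'_i]\,\mathbf 1[\gamma_i\ge\theta_i]$ has mean
$$\frac{1+\mu}2=\sum_{k=0}^z\binom zkU^k\Big\{(1-U)^{z-k}p_k(H')-(1-V)^{z-k}[p_k(H')-p_k(H)]\Big\}.\tag{14}$$

**Uniqueness.** For $U=U_-(H')$, the equation $\Gamma(U,V)=V$ has exactly one solution in $[U,1]$. Indeed, $\Gamma(U,V)-V$ is a polynomial in $V$, concave on $[U,1]$ and negative at $V=1$. At $V=U$ it equals $F_{H+2J}(U)-F_{H'}(U)$.

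- If $H'<H+2J$, this value is positive, so there is a single root.
- If $H'=H+2J$, this value is zero and the slope there is $F'_{H'}(U)-1$. The slope is not positive, because $U$ is the smallest fixed point. The only root is then $V=U$.

Let $\mu(H')$ be the value of (14) at this solution. By uniqueness and compactness, $\mu$ is continuous wherever $U_-$ is. Its end values are
$$\mu(H)=m_-(H),\qquad \frac{1+\mu(H+2J)}2=\sum_kB^z_k\big(U_-(H+2J)\big)\,p_k(H).\tag{15}$$

**Lower bound on $y(H')$.** Take the least solution of (12) on the finite graph. By (4) at the field $H'$, we have $\hat y\le x^-(H')$. We claim that $\hat y\le T\hat y$.

Suppose that $\hat y_i=1$ and $c_{k\to i}=1$. Since $\hat y_i=1$ forces $c_{i\to k}=1$, the second factor of $c_{k\to i}$ gives $\gamma_k\ge\theta_k$. If $a_{i\to k}=1$, the first factor gives $\alpha_k\ge\theta_k'$. If $a_{i\to k}=0$, then $\alpha_i-a_{k\to i}<\theta'_i\le\alpha_i$, so $a_{k\to i}=1$ and again $\alpha_k\ge\theta'_k$. Thus $\hat y_k=1$. It follows that $n_i(\hat y)\ge\gamma_i\ge\theta_i$, which proves the claim.

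Consequently $\hat y\le T^r\hat y\le T^rx^-(H')$ for all $r$, and so $\hat y\le y(H')$. The iterates of (12) from zero are local lower bounds for the messages, and their means converge to the solution found above. The magnetization of $y(H')$ is therefore at least $\mu(H')-o(1)$ w.h.p.

**Upper bound on $y(H')$.** Assume that $U_-$ is continuous at $H'$. Freeze $a$ at its $R$-th iterate and put $x_i^R=\mathbf 1[\alpha^R_i\ge\theta'_i]\le x^-_i(H')$. By Appendix A, the fraction of sites where $x^R\ne x^-(H')$ vanishes when $N\to\infty$ and then $R\to\infty$.

Iterate the second line of (12) $r$ times from $c=1$. Suppose that $x^R=x^-(H')$ within distance $r+1$ of $i$. In this region $y_k=1$ implies both $\alpha_k^R\ge\theta'_k$ and $n_k(y)\ge\theta_k$. Induction on the number of iterations then gives $y_k\le c^r_{k\to i}$ for $k\in\partial i$, and hence
$$y_i\le x_i^R\,\mathbf 1[\gamma^r_i\ge\theta_i].$$
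At fixed $r$, the fraction of sites $i$ not covered by this argument vanishes as $R\to\infty$. In that limit the mean of $c^r$ obeys $V_{r+1}=\Gamma(U_-(H'),V_r)$ with $V_0=1$, and it decreases to the unique root as $r\to\infty$.

The two bounds show that *the magnetization of $y(H')$ converges in probability to $\mu(H')$ at every continuity point of $U_-$.*

## 5. Quenched complexity at order 1/z

The quantity computed in Ref. [1] is, up to the term $g\,m^N_-$, the generating function
$$\Lambda_N(g)=\frac1N\ln\sum_{x=Tx}e^{2g(|x|-|x^-|)} .$$
Its value at $g=0$ is the total complexity.

Let $D$ be the set where $x^-\neq x^+$. If $x^-\le x\le x^+$, then $x^-\le Tx\le x^+$, so all spins outside $D$ are automatically stable. The sum thus factorizes over the components of $D$. On a component $\tau$ with $n$ sites and internal degrees $d_i$, the reduced thresholds $t_i=\theta_i-n_i(x^-)$ lie in $\{1,\dots,d_i\}$. The corresponding factor is
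$$Z_{\tau,t}(g)=\sum_\xi e^{2g|\xi|},$$
where $\xi\in\{0,1\}^\tau$ runs over the solutions of $\xi_i=\mathbf 1[\sum_{j\sim i}\xi_j\ge t_i]$. Clearly $0\le\ln Z_{\tau,t}\le n(\ln2+2|g|)$.

Components can be recognized locally. Let $\tau$ be an induced subtree such that $a^r=b^r$ on every edge entering it. By (4), its outer neighbours take the same values in all metastable states. Suppose also that each $\theta_i$ exceeds the number of outer up neighbours of $i$ by some $t_i\in\{1,\dots,d_i\}$. Turning $\tau$ down in $x^-$ gives a configuration with $Tx\le x$, so $\tau$ is already down in $x^-$. Likewise it is up in $x^+$. Hence $\tau$ is a component of $D$, with reduced thresholds $t$.

In this section, set $U=U_-(H)$ and $V=U_+(H+2J)$. As $r\to\infty$, an entering edge has $a^r=b^r=1$ with probability $U$, and $a^r=b^r=0$ with probability $1-V$. A tree on the labels $1,\dots,n$ has $z\prod_i(z-1)!/(z-d_i)!$ embeddings per site, and each component is obtained from $n!$ labellings. The density of recognized components is therefore given by the weights
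$$W(\tau,t)=\frac z{n!}\prod_{i=1}^n\left[\frac{(z-1)!}{(z-d_i)!}\sum_k\binom{z-d_i}kU^k(1-V)^{z-d_i-k}\,q_{k+t_i}\right].\tag{16}$$
By (7), $D$ has density at most $(m_+-m_-)/2+o(1)$. Summing over all $(\tau,t)$ with $2\le n\le n_0$, we obtain, w.h.p. and for any $z$,
$$-o(1)\le\Lambda_N(g)-\sum W\ln Z_{\tau,t}\le(\ln2+2|g|)\Big[\frac{m_+-m_-}2-\sum nW\Big]+o(1).\tag{17}$$

Now put $J=J_0/z$ and $\Delta_c^0=J_0\sqrt{2/\pi}$, and assume $\Delta>\Delta_c^0$. Let $m_0$ be the solution of the mean-field equation $m_0=\mathrm{erf}[(H+J_0m_0)/\Delta\sqrt2]$, and define
$$A=2J_0\,\mathcal P(H+J_0m_0)<1,\qquad\lambda=\frac A{1-A},\qquad u=Ae^{-\lambda}.$$
The parameter $A$ is called $A^{(0)}$ in Ref. [1].

By (8), $F_H$ is a contraction uniformly in $z$, so $U$ and $V$ tend to $(1+m_0)/2$. The binomial sums concentrate on values of $k$ for which $zq_k\to A$. Hence
$$V-U=F_{H+2J}(V)-F_H(U)=[A+o(1)]\,(z^{-1}+V-U),$$
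which gives $z(V-U)\to\lambda$. Using (6), (16) and $\sum_i(d_i-1)=n-2$, we get
$$z\,\frac{m_+-m_-}2\to A\lambda,\qquad zW(\tau,t)\to\frac{u^n}{n!}.\tag{18}$$

It remains to show that finite trees exhaust $D$. A tree admits $\prod_id_i$ choices of $t$. Root it, so that a non-root site with $k$ children has weight $u(k+1)$ and a root with $k$ children has weight $uk$. The total weight $Y$ of a branch is the least positive solution of $Y=u(1+Y)e^Y$, and
$$\sum_{n\ge2}\frac{n\,u^n}{n!}\sum_\tau\prod_id_i=uYe^Y .\tag{19}$$

The value $\lambda$ always solves the equation for $Y$. The function $Ye^{-Y}/(1+Y)$ increases up to $Y=(\sqrt5-1)/2$, so $\lambda$ is the least solution when $A\le(3-\sqrt5)/2$. In that case (19) equals $A\lambda$. Then $z$ times the bracket in (17) vanishes when $z\to\infty$ and then $n_0\to\infty$.

We conclude that for $\Delta>\Delta_c^0$ and $A\le(3-\sqrt5)/2$,
$$z\Lambda_N(g)\longrightarrow\mathcal L(g)=\sum_{n\ge2}\frac{u^n}{n!}\sum_{\tau}\sum_{t}\ln Z_{\tau,t}(g)\tag{20}$$
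in probability, with $N\to\infty$ taken before $z\to\infty$. Since $A\le\Delta_c^0/\Delta$, this covers all fields once $\Delta\ge\frac12(3+\sqrt5)\Delta_c^0$.

## 6. Results and discussion

### 6.1 Smooth loop

**Result 1.** *Let $z\ge2$. If $F_{H'}$ has a single fixed point for every $H'\in[H,H+2J]$, the loop is filled at $(\Delta,H)$. In particular, a smooth loop is filled at every field. This covers all $\Delta>0$ for $z=2,3$, and all $\Delta\ge\Delta_c(z)$ for $z\ge4$.*

Under this hypothesis $U_-$ is continuous at each point of $[H,H+2J]$. By (6) and (15), $\mu$ runs continuously from $m_-(H)$ to $m_+(H)$. Choose finitely many fields $H'_1<\dots<H'_L$ in this interval such that the sequence
$$m_-(H),\ \mu(H_1'),\ \dots,\ \mu(H'_L),\ m_+(H)\tag{21}$$
has increments smaller than $2\kappa$. By section 4 and (7), the states $x^-\le y(H'_1)\le\dots\le y(H'_L)\le x^+$ satisfy the chain criterion w.h.p. This proves the result.

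Together with (11), this shows that the quenched complexity is positive strictly inside the loop and vanishes on it as
$$\frac d4\ln\frac1d+O(d).$$
The coefficient $1/4$ does not depend on $z$, $\Delta$ or $H$. It arises because the smallest excitation of an extremal state is a dimer.

The qualitative conclusion of Ref. [1] at strong disorder thus holds for every $z$. Its value for the complexity, however, must be corrected. The first terms of (20) at $g=0$ can be read off the following table.

| Tree | Labelled copies$/n!$ | Values of $Z_{\tau,t}(0)$ as $t$ varies |
|---|---|---|
| dimer | $1/2$ | $2$ |
| chain of 3 sites | $1/2$ | $2,2$ |
| star of 4 sites | $1/6$ | $2,2,2$ |
| chain of 4 sites | $1/2$ | $2,2,3,3$ |

For example, the chain with $t=(1,1,2,1)$ has the three states $0000$, $1100$ and $1111$. Thus
$$\mathcal L(0)=\tfrac12u^2\ln2+u^3\ln2+u^4\big(\tfrac32\ln2+\ln3\big)+O(u^5).$$
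Since $u^2=A^2-2A^3+O(A^5)$ and $u^3=A^3-3A^4+O(A^5)$, we obtain the following.

**Result 2.** *For $\Delta>\Delta_c^0$ and $A\le(3-\sqrt5)/2$, the total quenched complexity is $\mathcal L(0)/z+o(1/z)$, with $\mathcal L$ given by (20). For small $A$,*
$$\mathcal L(0)=\frac{A^2}2\ln2+\frac{A^4}2\ln\frac98+O(A^5).\tag{22}$$

The replica calculation [1] gives $(A^2/2)\ln2$ as the complete coefficient of $1/z$. It therefore misses the clusters with more than two states. A likely reason is that its saddle-point equations are linearized in the contribution of the bistable neighbours, so that a spin can only copy the replica pattern of one of them. This may also bear on the inconsistency reported there for $1<A<2$, but we have not established that.

### 6.2 Disorder just below $\Delta_c(z)$

**Result 3.** *For every $z\ge4$ there is $\Delta_*(z)<\Delta_c(z)$ such that the loop is filled for all $\Delta>\Delta_*(z)$ and all $H$. In particular, there is a nonempty open interval of $\Delta$ in which the loop has a jump although there is no gap at any field.*

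Fix a field $H_0$ and let $(\Delta,H)\to(\Delta_c,H_0)$. At $\Delta_c$ the solutions for $U$ and $V$ are unique. The equations are continuous in all their parameters, and the unknowns lie in a compact set. Hence $m_\pm(H)$ converge to their values at $(\Delta_c,H_0)$. For the same reason $\mu(H+2Jt)$ converges, uniformly in $t\in[0,1]$, to a continuous function that joins these two values. Meanwhile $\kappa$ tends to a positive limit.

The monotone function $U_-$ has at most countably many discontinuities. For every $(\Delta,H)$ in a neighbourhood of $(\Delta_c,H_0)$, we can therefore choose continuity points $H'_l\in(H,H+2J)$ such that (21) has increments smaller than $2\kappa$. The chain criterion shows, as before, that the loop is filled.

For large $|H|$, the first expression in (8) is smaller than one, uniformly for $\Delta$ near $\Delta_c$, and Result 1 applies. The remaining compact range of fields is covered by finitely many of the above neighbourhoods. This gives $\Delta_*<\Delta_c$. Finally, $\mathcal J$ is open and has supremum $\Delta_c$, so $\mathcal J\cap(\Delta_*,\Delta_c)$ contains an interval. By Appendix A, the jump is present there on the random graph itself. This completes the proof.

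The mechanism is that the jump shrinks to zero at the critical point while the density of free dimers does not. The dimers then populate all the magnetizations that the infinite avalanche skips. In this range of disorder the envelope of the metastable states is the loop itself, vertical segments included, and it is not reentrant. A gap is therefore not the general cause of the jump, as was proposed in Refs. [1,3,4].

Part of this picture persists for every $\Delta\in\mathcal J$. Just below a jump field $H_2$, the lower bound in (11) holds with $\kappa$ bounded away from zero. Just above $H_2$, all states below $m_-(H_2+0)$ have disappeared, by (7). The region of positive complexity is thus always cut off at $H_2$ along a vertical segment.

### 6.3 Low disorder

The region swept by the reversal curves has a positive complexity at any disorder. Suppose that $U_-$ is continuous at each point of $[H,H']$, with $H'\le H+2J$. Stopping the chain of section 6.1 at $y(H')$ gives exponentially many states at every magnetization strictly between $m_-(H)$ and $\mu(H')$. Spin reversal gives the corresponding region next to the descending branch. This extends to all $z$ the positivity found at order $1/z$ in the two outer sectors of the loop [1].

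Gaps do occur farther from the critical point, as we prove in Appendix B.

**Result 4.**

*(a) For every $z\ge4$ and all sufficiently small $\Delta$, there is a gap at every $H\in[J/2,3J/2]$.*

*(b) Let $J=J_0/z$ with $z\ge 3$. W.h.p., every metastable state satisfies*
$$\Big|m-\mathrm{erf}\frac{H+J_0m}{\Delta\sqrt2}\Big|\le\varepsilon_z=3\Big(1+\frac{\Delta_c^0}\Delta\Big)z^{-1/3}.\tag{23}$$
*For every $\Delta<\Delta_c^0$ and all sufficiently large $z$, there is a gap in an interval of fields around $H=0$.*

For large $z$, the proof gives a gap already at $\Delta=\Delta_c^0(1-Cz^{-2/9})$, where $C$ is a constant. Since $\Delta_c(z)\le\Delta_c^0$ by (8), the window of Result 3 has width $O(z^{-2/9})$. It closes as $z\to\infty$, which explains why an expansion in $1/z$ at fixed $\Delta$ does not detect it.

## 7. Conclusion

The relation between the hysteresis loop and the metastable states on the Bethe lattice can be summarized as follows.

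1) A smooth loop is the envelope of the metastable states for every connectivity. The complexity is positive everywhere inside it and vanishes along it according to a universal law.

2) A gap implies a jump, but a jump does not imply a gap. For every $z\ge4$, both gapless and gapped discontinuous loops occur, the former near the critical disorder and the latter at low disorder.

3) At strong disorder, the $1/z$ term of the complexity is the tree sum (20). It departs from the replica result at order $A^4$.

Several questions remain open. We have bounded the complexity at finite $z$ without proving in general that it has a limit, and we have not located the disorder at which the gap first opens. For $A>(3-\sqrt5)/2$, finite trees no longer exhaust the bistable set and the $1/z$ term requires another method. On hypercubic lattices, the law (11) and the chain criterion remain valid, so Result 1 would follow there from the continuity of the reversal magnetization as a function of the reversal field.

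## Appendix A. Calculation of the hysteresis loop on the random graph

We show that $m^N_-\to m_-(H)$ in probability if $U_-$ is continuous at $H$. This is a case of known results on threshold cascades [12]. We recall the argument, which goes back to Janson and Luczak [11].

Generate the graph by pairing $zN$ half-edges uniformly. The result is a simple graph with probability bounded away from zero, so statements that hold w.h.p. carry over. Give the half-edges independent uniform labels in $[0,1]$, and let a clock $v$ run from $0$ to $1$.

Initially the sites with $\theta_i\le0$ are up. Take an unpaired half-edge of an up site, without looking at the labels, and wait until the clock reaches the label of another unpaired half-edge. Pair the two, and say that the second has been hit. A down site turns up when $\theta_i$ of its half-edges have been hit. Repeat as long as some up site has an unpaired half-edge. The pairings are uniform and the final state is $x^-$.

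While the process runs, each unpaired half-edge is hit at rate $1/(1-v)$, and each hit removes two of them. By the law of large numbers for this death process, $zN(1-v)^2+o(N)$ remain at time $v$. A site is down exactly when fewer than $\theta_i$ of its labels lie below $v$. The down sites therefore carry $zN(1-v)[1-F_H(v)]+o(N)$ unpaired half-edges, and the up sites carry
$$zN(1-v)\,[F_H(v)-v]+o(N).$$
This number cannot be negative, so the process stops w.h.p. before any fixed $v$ with $F_H(v)<v$.

Such values exist arbitrarily close to $U_-(H)$, since otherwise $U_-$ would jump at $H$. Hence
$$\frac{|x^-|}{N}\le\sum_kB^z_k\big(U_-(H)\big)p_k(H)+o(1),$$
and (7) gives the opposite inequality.

## Appendix B. Calculation of the gaps

We use the fact that $x^-$ is reached from the all-down configuration by flipping unstable down spins one at a time. All up spins are stable throughout this avalanche. The symmetric statement holds for $x^+$.

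**Proof of Result 4(a).** In the pairing model, the probability that some set of $k\le N/4$ sites spans more than $5k/4$ edges is at most
$$\Big(\frac{eN}k\Big)^k2^{zk}\Big(\frac{2k}N\Big)^{5k/4}=\Big[C_z\Big(\frac kN\Big)^{1/4}\Big]^k .$$
Summing over $k$, we find $\beta=\beta(z)\in(0,1/4)$ such that, w.h.p., every set $S$ with $|S|\le\beta N$ spans at most $5|S|/4$ edges.

Call a site good if $|h_i|<J/2$. For $H\in[J/2,3J/2]$, a good site has $2\le\theta_i\le\lceil z/2\rceil\le z-2$. If $\Delta$ is small enough, at most $\zeta N$ sites are not good w.h.p., with $\zeta=\beta/12$.

In a metastable state, each good down spin has at least three down neighbours. If the down set $S$ has $|S|\le\beta N$, then $\frac32(|S|-\zeta N)\le\frac54|S|$, that is $|S|\le\beta N/2$. No metastable state therefore has $1-2\beta<m<1-\beta$.

In either avalanche, a good spin flips only after at least two of its neighbours have flipped. The set $S$ of flipped spins thus spans at least $2(|S|-\zeta N)$ edges, and it cannot reach the size $\lfloor\beta N\rfloor$. Hence $m^N_-<-1+2\beta$ and $m^N_+>1-2\beta$. The empty interval lies between them and is a gap.

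**Proof of Result 4(b).** Friedman's theorem [13] states that, for fixed $z\ge3$ and $\epsilon>0$, all nontrivial adjacency eigenvalues of the random regular graph have modulus at most $2\sqrt{z-1}+\epsilon$ w.h.p. For every configuration, the deviations $v_i=z^{-1}\sum_{j\in\partial i}s_j-m$ therefore satisfy $\sum_iv_i^2\le4N/z$.

Suppose that all up spins are stable, and let $\eta>0$. Each up spin has either $v_i>\eta$ or $h_i>-H-J_0(m+\eta)$. The empirical distribution of the $h_i$ converges uniformly, so
$$\frac{1+m}2\le\frac4{z\eta^2}+\Phi\Big(\frac{H+J_0m}\Delta\Big)+\frac{J_0\eta}{\Delta\sqrt{2\pi}}+o(1).$$
Write $\varphi_H(m)=\mathrm{erf}[(H+J_0m)/\Delta\sqrt2]$ and take $\eta=2z^{-1/3}$. This gives $m\le\varphi_H(m)+\varepsilon_z$. Symmetrically, $m\ge\varphi_H(m)-\varepsilon_z$ whenever all down spins are stable. Together these prove (23).

For $\Delta<\Delta_c^0$ we have $\varphi_0'(0)>1$. For large $z$ there is then $m_1\in(0,1)$ with $\varphi_0(m_1)-m_1>\varepsilon_z$. For $H$ near zero, no configuration whose down spins are all stable has a magnetization near $m_1$. The descending avalanche moves through such configurations in steps of $2/N$, so $m_+^N$ stays above this forbidden interval. Likewise $m^N_-<-m_1$, and the interval is a gap.

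Near $\Delta_c^0$, the maximum of $\varphi_0(m)-m$ over $m>0$ is of order $(1-\Delta/\Delta_c^0)^{3/2}$. It exceeds $\varepsilon_z$ for $1-\Delta/\Delta_c^0=Cz^{-2/9}$ when $C$ and $z$ are large enough.
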